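\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\mathcal{E}nd\,}

\title[Fundamental groups of Calabi--Yau varieties]{The fundamental group of Calabi--Yau quotients of products --- Analogues of theorems of Serre and Milnor}
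\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35; 14J32; 14M25; 20D20}
\keywords{fundamental group; quotients by finite group; Calabi--Yau varieties}

\begin{document}

\begin{abstract}
We prove that every finite group is the fundamental group of an irreducible Calabi--Yau variety with canonical singularities, found as a hypersurface in a diagonal quotient of a product. These varieties have dimension congruent to $3$ modulo $4$, and no other residue is possible: a finite group acting freely on a Calabi--Yau variety of any other dimension, smooth or not, has a normal Sylow $2$-subgroup and is therefore solvable. We also show that every finite $p$-group acts freely on a smooth Calabi--Yau variety.

\medskip
\noindent\textsc{R\'esum\'e.}
Tout groupe fini est le groupe fondamental d'une vari\'et\'e de Calabi--Yau irr\'eductible \`a singularit\'es canoniques, de dimension congrue \`a $3$ modulo $4$. En toute autre dimension, un groupe fini agissant librement sur une telle vari\'et\'e a un $2$-sous-groupe de Sylow distingu\'e ; il est donc r\'esoluble.
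\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a finite group $G$ acts freely on a simply connected complex variety, the quotient has fundamental group $G$. Finding the finite fundamental groups in a class of varieties thus amounts to finding the free actions on its simply connected members. With no condition on the canonical bundle, the answer is classical.

\begin{thm}\cite{Serre}\label{thm:Serre}
Every finite group acts freely on a simply connected smooth complete intersection, and so is the fundamental group of a smooth projective variety.
\end{thm}

Diagonal quotients of products are another source of fundamental groups. These were described in \cite{BCGP} for products of curves and in \cite[Theorem~1.3]{Aguilar} for general factors, through a homomorphism with finite kernel and finite-index image to a product of orbifold fundamental groups. Such a description leaves the finite groups undetermined. For varieties with trivial canonical class they are the main issue: by the decomposition theorem \cite{Beauville83,HP}, these varieties are finite quotients of products of abelian, irreducible symplectic and Calabi--Yau varieties.

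Following \cite{GKP}, we call \emph{Calabi--Yau variety} a normal projective variety $X$ of dimension $n\geq 3$ with canonical singularities and $\omega_X\cong\OO_X$, such that
\[H^i(X',\OO_{X'})=0\qquad(0<i<n)\]
for every normal finite cover $X'\to X$ that is \'etale in codimension one. The smooth ones are the compact K\"ahler manifolds with holonomy $SU(n)$, and they have finite fundamental group \cite{Beauville83}.

It is easy to make a finite group act freely on a \emph{product} of Calabi--Yau manifolds, by inducing from its subgroups of prime order. On a single factor little has been known. In even dimension the holomorphic Euler characteristic allows only groups of order at most two. In odd dimension it gives no information, and the literature consists of examples, mostly threefolds. Among the groups found are the quaternion group \cite{Beauville99}, groups of order $64$ \cite{BH}, $\Z/3\rtimes\Z/4$ \cite{BCD}, $SL_2(\F_3)$ \cite{Braun24} and $S_3$ \cite{Davies}; see also \cite{Braun}. We know of no earlier non-solvable example, and of no earlier result excluding a given group in a given odd dimension.

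Our first main theorem is the Calabi--Yau analogue of Theorem~\ref{thm:Serre}.

\begin{thm}\label{thm:A}
Let $G$ be a finite group. For infinitely many $n\equiv 3\pmod 4$ there is a Calabi--Yau variety $X$ of dimension $n$ with $\pi_1(X)\cong G$.
\end{thm}

\begin{cor}\label{cor:A}
The variety $X$ can be chosen with $\mathbb Q$-factorial terminal singularities. Moreover, $G$ is the fundamental group of a smooth projective variety of Kodaira dimension zero whose universal cover has no nonzero holomorphic $i$-forms for $0<i<n$.
\end{cor}

Let us describe the method. Serre cuts away the fixed loci of a linear action, which in general takes too many equations for the canonical class to remain trivial. We instead let an extension $H$ of $G$, with kernel $N$, act on a toric Fano variety $P$. The elements of $N$ may have large fixed loci, but all the others have isolated fixed points, which a single anticanonical equation avoids. The variety $X$ is a hypersurface in the diagonal quotient $(P/N)^k/G$. As in \cite{BCGP,Aguilar}, its fundamental group is the fiber product $H\times_G\dots\times_GH$ modulo the elements having fixed points, and these generate exactly $N^k$.

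The congruence on $n$ cannot be removed. In odd dimension the cohomology of the structure sheaf of a Calabi--Yau variety is that of a sphere, and Milnor \cite{Milnor} proved that $S_3$ acts freely on no sphere. For rational homology spheres the answer depends on the dimension: there are strong restrictions in dimension $4k+1$ \cite{Davis} and none in dimension $3$ \cite{CL}. Our second main theorem shows that Calabi--Yau varieties behave in the same way.

\begin{thm}\label{thm:B}
Let a finite group $G$ act freely on a Calabi--Yau variety of dimension $n\equiv1\pmod4$.
\begin{enumerate}
\item If $\Gamma_0<\Gamma$ are subgroups of $G$ with $[\Gamma:\Gamma_0]=2$, then
\[[\Gamma,\Gamma]/[\Gamma_0,\Gamma_0]\cong\bigoplus_i\Z/2^{a_i}\qquad\text{with}\qquad\sum_i(2^{a_i}-1)\leq n.\]
\item If an element of $G$ is conjugate to its inverse, its order is a power of two and is at most $2n+2$.
\item The group $G$ has a normal Sylow $2$-subgroup. In particular it is solvable.
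\end{enumerate}
\end{thm}

\begin{cor}\label{cor:B}
Let $a\in\Z/4$. Every finite group is the fundamental group of a Calabi--Yau variety of dimension congruent to $a$ if and only if $a=3$. A Calabi--Yau manifold $X$ of dimension $n\not\equiv3\pmod4$ has solvable fundamental group, and it is simply connected as soon as $H_1(X,\Z)=0$.
\end{cor}

The varieties of Theorem~\ref{thm:A} are singular in general, and we do not know whether they can be chosen smooth. For manifolds we prove the following. Its second part shows that the hypothesis on $n$ in Theorem~\ref{thm:B} is necessary in the smooth case too.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item Every finite $p$-group is a quotient of the fundamental group of a Calabi--Yau manifold, and so acts freely on a Calabi--Yau manifold.
\item For every $n\equiv3\pmod4$ there is a Calabi--Yau manifold of dimension $n$ with fundamental group $\Z/3\rtimes\Z/4$, a group with no normal Sylow $2$-subgroup.
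\end{enumerate}
\end{thm}

Section~\ref{s:prelim} collects the preliminary results. The two main theorems are proved in Sections~\ref{s:A} and~\ref{s:B}, which are independent of each other. Section~\ref{s:appl} contains the proofs of the corollaries and the smooth examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Fundamental groups of quotients and of hyperplane sections}

Recall that the fundamental group of a dense Zariski open subset of a normal variety surjects onto that of the variety. We also need the following special cases of two known theorems.

\begin{thm}\cite{Armstrong}\label{thm:Armstrong}
Let a finite group $\Gamma$ act on a simply connected projective variety $Y$. Then $\pi_1(Y/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements having a fixed point.
\end{thm}

\begin{thm}\cite[Part~II, \S1.1]{GM}\label{thm:GM}
Let $U$ be a smooth connected variety and $\varphi:U\to\PP^\ell$ a morphism, not necessarily proper, whose nonempty fibers all have dimension $\dim U-k$. For a general hyperplane $\Pi$, the map $\pi_i(\varphi^{-1}(\Pi))\to\pi_i(U)$ is bijective for $i<k-1$.
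\end{thm}

\subsection{Free actions on Calabi--Yau varieties}

Canonical singularities are rational, hence Cohen--Macaulay \cite[Theorems~5.22 and~5.10]{KM}, so Serre duality holds on a Calabi--Yau variety. We write $K^0(X)$ for the Grothendieck ring of vector bundles on $X$. The next two lemmas are standard.

\begin{lem}\label{lem:nilp}
If $\LL_0,\dots,\LL_n$ are line bundles on a projective variety $X$ of dimension $n$, then $\prod_{i=0}^n(1-[\LL_i])=0$ in $K^0(X)$.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by the classes $1-[A^{-1}]$ with $A$ very ample. General sections of $n+1$ very ample bundles have no common zero, so their Koszul complex is exact and $J^{n+1}=0$. Any line bundle is of the form $\LL=A\otimes B^{-1}$ with $A,B$ very ample, and then $1-[\LL]=[A]([A^{-1}]-[B^{-1}])\in J$.
\end{proof}

\begin{lem}\label{lem:free}
Let a finite group $G$ act freely on a Calabi--Yau variety $Y$ of dimension $n$. If $n$ is even, then $|G|\leq2$. If $n$ is odd, then $G$ acts trivially on $H^n(Y,\OO_Y)$ and $\omega_{Y/G}\cong\OO_{Y/G}$.
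\end{lem}

\begin{proof}
Let $g\in G$ have order $d>1$ and put $X=Y/\langle g\rangle$. The direct image of $\OO_Y$ is $\bigoplus_{a=0}^{d-1}\LL^a$ for a line bundle $\LL$ with $\LL^d\cong\OO_X$. The function $a\mapsto\chi(\LL^a)$ is periodic, and it is polynomial by Lemma~\ref{lem:nilp}, so it is constant. Therefore
\[1+(-1)^n=d\,\chi(\OO_X)=d\bigl(1+(-1)^n\dim H^n(Y,\OO_Y)^g\bigr).\]
For even $n$ this forces $d=2$ and $g$ acts on $H^n(Y,\OO_Y)$ by $-1$, so $G$ embeds in $\{\pm1\}$. For odd $n$ it forces $g$ to act trivially. By duality a generator of $\omega_Y$ is then $G$-invariant, and it descends to $Y/G$.
\end{proof}

\subsection{Powers in free groups}

Let $F$ be a free group of finite rank, $F\to G$ a surjection onto a finite group, and $\Lambda$ its kernel, which is again free of finite rank. The first lemma is the kind of argument used for holonomy groups in \cite{AK}.

\begin{lem}\label{lem:transfer}
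If the image of $w\in F$ in $G$ has prime order $p$, then $w^p\in\Lambda$ does not belong to $\Lambda^p[\Lambda,\Lambda]$.
\end{lem}

\begin{proof}
The free group $\langle w,\Lambda\rangle$ is the fundamental group of a graph $B$, and $\Lambda$ corresponds to a cyclic cover $B'\to B$ of degree $p$. The transfer $H_1(B,\F_p)\to H_1(B',\F_p)$ replaces each edge by the sum of its lifts. It is injective because it is injective on chains and $B'$ has no $2$-cells. As $w$ generates the deck group, the transfer sends the class of $w$ to that of $w^p$. The class of $w$ is nonzero, since $w$ has nonzero image in $\langle w,\Lambda\rangle/\Lambda\cong\Z/p$.
\end{proof}

\begin{lem}\label{lem:norm}
For each prime $p$ there are a finite $p$-group $U_p$, a central subgroup $C_p<U_p$ of order $p$ and a homomorphism $\rho_p:\Lambda\to U_p$ with the following property: if $u\notin\Lambda^p[\Lambda,\Lambda]$, then some power of $\rho_p(u)$ generates $C_p$.
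\end{lem}

\begin{proof}
Let $q\geq\rk\Lambda$ be a power of $p$ and let $\Bbbk$ be the field with $p^q$ elements. Choose a homomorphism $\lambda:\Lambda\to(\Bbbk,+)$ with kernel $\Lambda^p[\Lambda,\Lambda]$. Let $U_p$ be the group of upper unitriangular matrices of size $q+1$ over $\Bbbk$, and let $C_p=1+\F_pE_{1,q+1}$, where $E_{1,q+1}$ is the elementary matrix.

Taking the superdiagonal is a surjective homomorphism $U_p\to\Bbbk^q$. Since $\Lambda$ is free, there is a homomorphism $\rho_p$ such that $\rho_p(u)$ has superdiagonal $(\lambda(u),\lambda(u)^p,\dots,\lambda(u)^{p^{q-1}})$ for all $u$. Then
\[\rho_p(u)^q=1+(\rho_p(u)-1)^q=1+\mathrm{Nm}_{\Bbbk/\F_p}(\lambda(u))\,E_{1,q+1},\]
which generates $C_p$ whenever $\lambda(u)\neq0$.
\end{proof}

\section{The fundamental group of a hypersurface in a quotient of a product}\label{s:A}

In this section we prove Theorem~\ref{thm:A}. Smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$ settle the case of the trivial group, so we assume $G\neq1$.

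\subsection{Constructing the toric variety}

\subsubsection{The lattice}

A quotient $H/N$ for which $H$ has a representation where no element outside $N$ fixes a nonzero vector is called a Frobenius--Wielandt complement. Scoppola \cite{Scoppola} showed, using power maps, that there is no restriction on the $p$-groups that arise. We claim no novelty for the existence of such representations. What we need is an integral version that comes with a pair of polytopes.

\begin{prop}\label{prop:lattice}
There are a finite group $H$, a surjection $H\to G$ with kernel $N$, a nonzero lattice $L$ of even rank with a faithful action of $H$, and finite $H$-invariant subsets $R\subset L$ and $S\subset M:=L^\vee$ such that:
\begin{enumerate}
\item all elements of $H$ have determinant $1$, and no element of $H\setminus N$ fixes a nonzero vector of $L$;
\item $R$ generates $L$, every element of $R$ is a vertex of $\conv(R)$, and $S$ spans $M_{\mathbb R}$;
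\item $\langle s,r\rangle\in\{-1,0,1\}$ for all $s\in S$ and $r\in R$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=F/\Lambda$ as above. With $p$ ranging over the primes that divide $|G|$, put
\[U=\prod_pU_p,\qquad C=\prod_pC_p,\qquad\rho=(\rho_p):\Lambda\to U.\]
Let $L_p$ be the quotient of $\Z[C_p]$ by the sum of the elements of $C_p$. Its dual is the augmentation ideal $M_p$. Let $R_p\subset L_p$ be the image of $C_p$, and let $S_p\subset M_p$ be the set of differences of two distinct elements of $C_p$. They pair to $-1$, $0$ or $1$.

Form the dual $C$-lattices $L_0=\bigotimes L_p$ and $M_0=\bigotimes M_p$. Let $R_0$ and $S_0$ be the sets of tensor products of elements of the $R_p$ and of the $S_p$. They generate $L_0$ and $M_0$, and they pair to $-1$, $0$ or $1$. The set $R_0$ is a single $C$-orbit. The sum of the elements of $C_p$ annihilates $L_0$, so $C_p$ fixes no nonzero vector of $L_0$.

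Now define
\[L_1=\Ind_C^UL_0,\qquad L_2=\Ind_\Lambda^F(\rho^*L_1),\qquad L=L_2\oplus L_2.\]
The lattice $L$ is a direct sum of copies of $L_0$. The group $F$ permutes these copies, mapping one to another by an element of $C$. Let $R$ be the union of the corresponding copies of $R_0$, and let $S\subset M$ be the union of the copies of $S_0$. These sets are invariant and satisfy (3). They satisfy (2) because $R$ lies on a sphere for the orthogonal sum of $C$-invariant metrics.

Let $H$ be the image of $F$ in $GL(L)\times G$. It is finite, as it permutes $R$. The rank is even and the determinants equal $1$ because $L=L_2\oplus L_2$.

It remains to show that $w\in F\setminus\Lambda$ fixes no nonzero vector; this also makes the action of $H$ faithful. Replacing $w$ by a power, we may assume that its image in $G$ has prime order $p$. We have $L_2=\bigoplus_{t\in F/\Lambda}tL_1$, and $w^p$ acts on $tL_1$ as $\rho((t^{-1}wt)^p)$ acts on $L_1$. By Lemmas~\ref{lem:transfer} and~\ref{lem:norm}, a power of this element has $p$-component a generator of $C_p$. A further power, with exponent prime to $p$, kills its other components. Since $C_p$ is central in $U$, it acts on $L_1$ as on a sum of copies of $L_0$, hence without nonzero fixed vectors. So $w^p$ fixes no nonzero vector, and neither does $w$.
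\end{proof}

The group $H$ has no invariants in $L$ or in $M$, so the elements of $R$ add up to zero, and so do those of $S$. Hence $0$ is an interior point of both $\conv(R)$ and $\conv(S)$. It follows that
\begin{equation}\label{eq:min}
\min_{s\in S}\langle s,w\rangle<0\quad\text{for }0\neq w\in L_{\mathbb R},\qquad\min_{s\in S}\langle s,r\rangle=-1\quad\text{for }r\in R.
\end{equation}
In particular the elements of $R$ are primitive.

\subsubsection{An invariant anticanonical pencil}

Let $T=L\otimes\C^*$ and let $P\supset T$ be the projective toric variety whose fan consists of the cones over the faces of $\conv(R)$. Its boundary divisors $D_r$ are indexed by $r\in R$, and $H$ acts on it. Let $\omega$ be a translation-invariant volume form on $T$ and put
\[f=\sum_{s\in S}x^s.\]
Both $\omega$ and $f$ are $H$-invariant. Anticanonical hypersurfaces attached to such pairs of polytopes go back to \cite{Batyrev} and \cite{ACG}. Here the coefficients of $f$ are dictated by the symmetry, so we cannot assume that $f$ is nondegenerate. Part (3) of the next lemma replaces that assumption.

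\begin{lem}\label{lem:pencil}
\begin{enumerate}
\item An element of $H\setminus N$ has finitely many fixed points on $P$, and they lie in $T$.
\item Both $\omega$ and $f$ have a simple pole along every $D_r$.
\item There is a projective resolution $P'\to P$, which is an isomorphism over $T$, such that $f$ extends to a morphism $f':P'\to\PP^1$ and the divisor $\Div(\omega)+f'^*(\infty)$ on $P'$ is effective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $h$ fixes a point in the torus orbit of a cone $\sigma$, then it preserves $\sigma$ and fixes the sum of its ray generators. For $h\notin N$ this gives $\sigma=0$. Moreover $h-1$ is injective on $L$, so it induces an isogeny of $T$, whose kernel is the fixed set.

(2) This is standard for $\omega$, and it follows from \eqref{eq:min} for $f$.

(3) Let $P_1\to P$ be a projective toric resolution whose fan also refines the normal fan of $\conv(S)$. Let $P'\to P_1$ resolve the indeterminacy of $f$ without changing $T$. The boundary of $P_1$ has simple normal crossings and is the polar divisor of $\omega$. Hence every prime divisor $E\subset P'$ satisfies $\ord_E\omega\geq-1$, and equality can hold only if the image of $E$ in $P_1$ is a stratum of the boundary \cite[\S2.3]{KM}.

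Suppose this image is the closure of the orbit $O_\sigma$, with $\sigma\neq0$. Choose $s\in S$ that minimizes $\langle\,\cdot\,,w\rangle$ on $S$ for all $w\in\sigma$. Then $x^{-s}f$ is regular on the affine chart of $\sigma$. Its restriction to $O_\sigma$ is a sum of distinct characters, one of which is $1$, so it is not identically zero. On the other hand, $x^{-s}$ is regular on the chart and vanishes on $O_\sigma$ by \eqref{eq:min}. Therefore $\ord_Ef=-\ord_Ex^{-s}\leq-1$, as required.
\end{proof}

\subsection{The hypersurface in the product}

Fix an even integer $k\geq4$ and put $n=k\rk L-1$, so that $n\equiv3\pmod4$. Let $\Phi(z_1,\dots,z_k)$ be a general polynomial of degree one in each variable. It defines a general hyperplane section of the Segre embedding of $(\PP^1)^k$. Write $f_i$ and $\omega_i$ for the pullbacks of $f$ and $\omega$ from the $i$-th factor of $P^k$. Let $Y\subset P^k$ be the closure of the hypersurface $\Phi(f_1,\dots,f_k)=0$ of $T^k$, and put
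\[\Omega=\frac{\omega_1\wedge\dots\wedge\omega_k}{\Phi(f_1,\dots,f_k)}.\]

\subsubsection{Singularities and cohomology}

\begin{prop}\label{prop:sing}
The variety $Y$ is irreducible and normal, with canonical singularities. The residue $\eta$ of $\Omega$ generates $\omega_Y$, and $H^i(Y,\OO_Y)=0$ for $0<i<n$.
\end{prop}

\begin{proof}
Let $Y'\subset(P')^k$ be the preimage of $\{\Phi=0\}\subset(\PP^1)^k$ under $(f')^k$. By Bertini's theorems it is smooth and irreducible, and it meets $T^k$. Thus $Y$ is irreducible and $\mu:Y'\to Y$ is a resolution. On $(P')^k$ we have
\[\Div(\Omega)=-Y'+\sum_{i=1}^k\mathrm{pr}_i^*\bigl(\Div(\omega)+f'^*(\infty)\bigr).\]
By Lemma~\ref{lem:pencil}(3) the sum is effective, so $\eta$ is a regular form on $Y'$. By Lemma~\ref{lem:pencil}(2) the sum is contracted in $P^k$, so $\Div(\Omega)=-Y$ on $P^k$. Hence the ideal sheaf of $Y$ is isomorphic to $\omega_{P^k}$, and we have an exact sequence
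\begin{equation}\label{eq:Y}
0\to\omega_{P^k}\to\OO_{P^k}\to\OO_Y\to0.
\end{equation}

A projective toric variety is Cohen--Macaulay and its structure sheaf has no higher cohomology \cite[\S9.2]{CLS}. By Serre duality, $H^i(\omega_{P^k})=0$ for $i\leq n$, so \eqref{eq:Y} gives the stated vanishing. The first two terms of \eqref{eq:Y} are maximal Cohen--Macaulay sheaves, so $Y$ is Cohen--Macaulay. Applying $\mathcal Hom(-,\omega_{P^k})$ to \eqref{eq:Y} gives
\[\omega_Y=\omega_{P^k}(Y)/\omega_{P^k}=\OO_Y\cdot\eta.\]
The trace map identifies $\mu_*\omega_{Y'}$ with a subsheaf of $\omega_Y$. This subsheaf contains $\eta$, so it equals $\OO_Y\cdot\eta$. As it is also a module over $\mu_*\OO_{Y'}$, we get $\mu_*\OO_{Y'}=\OO_Y$, which means that $Y$ is normal. Finally, the singularities are canonical because the generator $\eta$ of $\omega_Y$ is regular on $Y'$.
\end{proof}

\subsubsection{Simple connectivity}

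\begin{prop}\label{prop:sc}
Both $Y$ and its smooth locus are simply connected.
\end{prop}

\begin{proof}
Let $W\subset P$ be the open set of smooth points at which $f$ is defined as a map to $\PP^1$. It contains $T$ and the generic point of every $D_r$. So $L=\pi_1(T)$ surjects onto $\pi_1(W)$, and each $r\in R$ dies, being the class of a small loop around $D_r$. Since $R$ generates $L$, the variety $W$ is simply connected.

The nonempty fibers of $(f_1,\dots,f_k):W^k\to(\PP^1)^k$ have dimension $\dim W^k-k$. By Theorem~\ref{thm:GM} and Bertini's theorem, the preimage of $\{\Phi=0\}$ in $W^k$ is smooth, connected and simply connected. It is a dense open subset of the smooth locus of the normal variety $Y$, and the result follows.
\end{proof}

\subsection{The quotient by the fiber product}

The group
\[\HH=H\times_G\dots\times_GH\qquad(k\text{ factors})\]
is an extension of $G$ by $N^k$. It acts on $P^k$ and preserves each $f_i$ and each $\omega_i$, so it preserves $Y$ and $\eta$. We set
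\[X=Y/\HH\ \subset\ P^k/\HH=(P/N)^k/G.\]

\begin{lem}\label{lem:fix}
The elements of $\HH$ having a fixed point on $Y$ generate $N^k$.
\end{lem}

\begin{proof}
If $h\in\HH\setminus N^k$, then every component of $h$ lies in $H\setminus N$. By Lemma~\ref{lem:pencil}(1), $h$ has finitely many fixed points on $P^k$, all in $T^k$. There are finitely many such $h$ and $\Phi$ is general, so $Y$ contains none of these points.

Conversely, $N^k$ is generated by elements with a single nontrivial component, say the first. Such an element fixes $\{e\}\times T^{k-1}$ pointwise, where $e$ is the identity of $T$. This set meets $Y$, because $f(T)$ contains a dense open subset of $\C$ and $\Phi(f(e),z_2,\dots,z_k)$ is a general polynomial of degree one in each variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:sc}, Lemma~\ref{lem:fix} and Theorem~\ref{thm:Armstrong},
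\[\pi_1(X)\cong\HH/N^k=G.\]
It remains to check that $X$ is a Calabi--Yau variety.

A nontrivial element of finite order that preserves a nowhere vanishing top form on a smooth variety cannot fix a divisor pointwise. Applied to $T^k$, this shows that $\HH$ acts faithfully on $Y$. Applied to the smooth locus of $Y$, it shows that $Y\to X$ is \'etale in codimension one. Therefore $\eta$ descends to a generator of $\omega_X$. The singularities of $X$ are log terminal by \cite[Proposition~5.20]{KM}, and they are canonical because $\omega_X$ is invertible.

Let $Y^\circ$ be the set of smooth points of $Y$ with trivial stabilizer. Its complement in the smooth locus has codimension at least two, so it is simply connected by Proposition~\ref{prop:sc}. Let $X'\to X$ be a connected normal finite cover that is \'etale in codimension one. By purity of the branch locus it is \'etale over $Y^\circ/\HH$. Hence $X'=Y/\HH'$ for a subgroup $\HH'<\HH$, and
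\[H^i(X',\OO_{X'})=H^i(Y,\OO_Y)^{\HH'}=0\qquad(0<i<n)\]
by Proposition~\ref{prop:sing}. As $k$ is any even integer $\geq4$, we obtain infinitely many dimensions.
\end{proof}

\section{Free actions in dimension $1$ modulo $4$}\label{s:B}

\subsection{A quadratic function on the Grothendieck group}

In this subsection $X$ is a projective Cohen--Macaulay variety with $\omega_X\cong\OO_X$, of dimension $n=2m+1$ with $m$ \emph{even}. For vector bundles $E$ and $E'$ put
\[s(E)=\sum_{i=0}^mh^i(X,E)\bmod2,\qquad q(E)=s(\End E),\qquad\chi(E,E')=\chi(E^\vee\otimes E').\]
By Serre duality $\chi(E^\vee)=-\chi(E)$. So $\chi(\cdot,\cdot)$ is an alternating bilinear form on $K^0(X)$.

The semicharacteristic $s$ is the holomorphic counterpart of the invariant used in \cite{Lee,Davis}. Its parity properties are due to Mumford \cite{Mumford} for curves, and to Atiyah--Rees \cite{AR} and Kempf \cite{Kempf} in higher dimension. On spin manifolds of real dimension ten, the function $q$ was introduced by Witten \cite{Witten} as a mod $2$ index. We give direct proofs, which apply to singular varieties.

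\begin{lem}\label{lem:lagr}
Let $E$ be a vector bundle with a nondegenerate symmetric bilinear form, and let $Q\subset E$ be a subbundle with $Q^\perp=Q$. Then $s(E)\equiv\chi(Q)\pmod2$.
\end{lem}

\begin{proof}
We have an exact sequence $0\to Q\to E\to Q^\vee\to0$. Cut its long exact sequence at the connecting map $\delta:H^m(Q^\vee)\to H^{m+1}(Q)$. This gives
\[s(E)\equiv s(Q)+s(Q^\vee)+\rk\delta\equiv\chi(Q)+\rk\delta\pmod2,\]
where the second congruence is Serre duality. We must show that $\rk\delta$ is even.

Let $u:Q^\vee\to E$ be a local splitting, and view the symmetric form $(u\,\cdot\,,u\,\cdot\,)$ as a map $\beta:Q^\vee\to Q$. Then $u-\frac12\beta$ is a local splitting with isotropic image. Two such splittings differ by a skew-symmetric map $Q^\vee\to Q$. So the extension class $\varepsilon\in H^1(Q\otimes Q)$ changes sign when the two factors are exchanged.

By Serre duality, $\delta$ corresponds up to sign to the bilinear form on $H^m(Q^\vee)$ that sends $(a,b)$ to the contraction of $\varepsilon\cup a\cup b$ in $H^n(\OO_X)\cong\C$. As $m$ is even, the cup product of classes of degree $m$ is symmetric. The form is therefore skew-symmetric, and its rank is even.
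\end{proof}

\begin{prop}\label{prop:quad}
The function $q$ extends to a function $q:K^0(X)\to\Z/2$ with
\[q(x+y)=q(x)+q(y)+\chi(x,y).\]
\end{prop}

\begin{proof}
Let $0\to A\to E\to B\to0$ be an exact sequence of vector bundles, and let $Q\subset\End E$ be the subbundle of endomorphisms preserving $A$. Give $\End E\oplus\End A\oplus\End B$ the symmetric form $\tr_E-\tr_A-\tr_B$ built from the three trace forms. Embed $Q$ in this sum by sending an endomorphism to itself and to the two endomorphisms it induces. The image is isotropic. If $a$ and $b$ are the ranks of $A$ and $B$, it has rank $a^2+ab+b^2$, which is half the total rank.

The bundle $Q$ is an extension of $\End A\oplus\End B$ by $B^\vee\otimes A$, so $\chi(Q)=\chi(B,A)$. Lemma~\ref{lem:lagr} now gives
\begin{equation}\label{eq:add}
q(E)=q(A)+q(B)+\chi(A,B)\quad\text{in }\Z/2.
\end{equation}

The form $\chi$ is symmetric modulo $2$, so the law $(x,i)+(y,j)=(x+y,\,i+j+\chi(x,y))$ makes $K^0(X)\times\Z/2$ an abelian group. By \eqref{eq:add}, the map $E\mapsto([E],q(E))$ is additive on exact sequences. It induces a homomorphism from $K^0(X)$ to this group. Its first component is the identity, and its second component is the desired function.
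\end{proof}

\subsection{Counting irreducible constituents}

Let a finite group $\Gamma$ act freely on a Calabi--Yau variety $Y$ of dimension $n\equiv1\pmod4$. By Lemma~\ref{lem:free}, the previous subsection applies to $X=Y/\Gamma$. A complex representation $V$ of $\Gamma$ gives a vector bundle $E_V=(Y\times V)/\Gamma$ on $X$. This defines a ring homomorphism from the representation ring $R(\Gamma)$ to $K^0(X)$.

Let $\nu:R(\Gamma)\to\Z/2$ be the additive map with value $1$ on every irreducible representation.

\begin{prop}\label{prop:nu}
The map $\nu$ vanishes on the kernel of $R(\Gamma)\to K^0(X)$.
\end{prop}

\begin{proof}
We have $H^i(X,E_V)=(H^i(Y,\OO_Y)\otimes V)^\Gamma$. By Lemma~\ref{lem:free} this is $V^\Gamma$ for $i=0$ and $i=n$, and it is zero otherwise. So $\chi(E_V,E_{V'})=0$ for all $V$ and $V'$. By Proposition~\ref{prop:quad}, the composite of $R(\Gamma)\to K^0(X)$ with $q$ is additive. If $V$ is irreducible, then $q(E_V)=\dim(V^\vee\otimes V)^\Gamma=1$ by Schur's lemma. The composite is therefore $\nu$.
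\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $X=Y/\Gamma$ and let $\pi:X_0=Y/\Gamma_0\to X$ be the \'etale double cover. Let $\widehat\Gamma_0$ be the group of one-dimensional characters of $\Gamma_0$. Let $A$ be its quotient by the subgroup of characters that are invariant under conjugation by $\Gamma$. The invariant characters are those that are trivial on $[\Gamma,\Gamma_0]$, and $[\Gamma,\Gamma_0]=[\Gamma,\Gamma]$ since $\Gamma/\Gamma_0$ is cyclic. So $A$ is the character group of $[\Gamma,\Gamma]/[\Gamma_0,\Gamma_0]$, and it suffices to prove the statement for $A$.

For $\lambda\in\widehat\Gamma_0$, the induced representation $\Ind_{\Gamma_0}^\Gamma\lambda$ is a sum of two characters if $\lambda$ is invariant, and it is irreducible otherwise. Hence, for $\xi\in\Z[\widehat\Gamma_0]$ of augmentation zero, $\nu(\Ind\xi)$ is the coefficient of the identity in the image of $\xi$ in $\F_2[A]$.

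Take $\lambda,\lambda_0,\dots,\lambda_n\in\widehat\Gamma_0$ and put $\xi=\lambda\prod_{i=0}^n(1-\lambda_i)$. By Lemma~\ref{lem:nilp}, the image of $\xi$ in $K^0(X_0)$ is zero. As $E_{\Ind V}=\pi_*E_V$, the image of $\Ind\xi$ in $K^0(X)$ is zero as well. Proposition~\ref{prop:nu} gives $\nu(\Ind\xi)=0$. Letting $\lambda$ vary, we see that all coefficients of $\prod(1-\lambda_i)$ in $\F_2[A]$ vanish. In other words, the augmentation ideal $J$ of $\F_2[A]$ satisfies
\[J^{n+1}=0.\]

If $u\in A$ had odd order greater than one, then $1-u$ would be a nonzero nilpotent element of the reduced ring $\F_2[\langle u\rangle]$. So $A\cong\bigoplus_i\Z/2^{a_i}$, and $\F_2[A]\cong\F_2[z_i]/(z_i^{2^{a_i}})$ with $J$ generated by the $z_i$. The monomial $\prod z_i^{2^{a_i}-1}$ is nonzero, so its degree is at most $n$.

(2) Suppose $tgt^{-1}=g^{-1}\neq g$. The subgroup $\Gamma_0=\langle g,t^2\rangle$ is abelian and has index two in $\Gamma=\langle g,t\rangle$, and $[\Gamma,\Gamma]=\langle g^2\rangle$. By (1), the order of $g^2$ is a power of two and is at most $n+1$.

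(3) Let $O_2(G)$ be the largest normal $2$-subgroup of $G$. Suppose that $\overline G=G/O_2(G)$ contains an involution $t$. We use the following consequence of Baer's theorem \cite[Theorem~2.13]{Isaacs}: an involution of a finite group that lies outside the largest normal $2$-subgroup inverts an element of odd prime order. Since $O_2(\overline G)=1$, the involution $t$ inverts such an element $x$.

Let $\Gamma$ and $\Gamma_0$ be the preimages in $G$ of the dihedral group $\langle x,t\rangle$ and of $\langle x\rangle$. Then $[\Gamma,\Gamma]/[\Gamma_0,\Gamma_0]$ surjects onto $\langle x\rangle$, which contradicts (1). Hence $\overline G$ has odd order and $O_2(G)$ is a Sylow subgroup. Groups of odd order are solvable \cite{FT}, so $G$ is solvable.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Let $X$ be as in Theorem~\ref{thm:A}. A resolution $Z$ of a variety with log terminal singularities has the same fundamental group \cite{Takayama}. Here $Z$ has Kodaira dimension zero, and its universal cover is a resolution of the universal cover of $X$. Since canonical singularities are rational, Hodge symmetry gives the vanishing of the forms.

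By \cite[Corollary~1.4.3]{BCHM} there is a crepant projective birational morphism $X^t\to X$ with $X^t$ terminal and $\mathbb Q$-factorial. Passing to a common resolution shows that $\pi_1(X^t)\cong G$. A cover of $X^t$ that is \'etale in codimension one is birational to such a cover of $X$, by Stein factorization. Both covers have rational singularities, so their structure sheaves have the same cohomology. Thus $X^t$ is a Calabi--Yau variety.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
If $\pi_1(X)$ is finite, it acts freely on the universal cover of $X$, which is a Calabi--Yau variety. For $n\not\equiv3\pmod4$, Lemma~\ref{lem:free} and Theorem~\ref{thm:B} show that $\pi_1(X)$ is solvable and has a normal Sylow $2$-subgroup. This excludes $S_3$, and it excludes all nontrivial perfect groups. The case $a=3$ is Theorem~\ref{thm:A}.
\end{proof}

\subsection{Smooth examples}

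The next two examples prove Theorem~\ref{thm:C}. In each of them a finite group acts freely on a simply connected Calabi--Yau manifold of odd dimension. The quotient is then a Calabi--Yau manifold by Lemma~\ref{lem:free}.

\begin{exmp}[$p$-groups]
This construction is close in spirit to the intersection of quadrics in \cite{Beauville99}. Let $G=F/\Lambda$ be a nontrivial $p$-group, with $F$ of rank at least three. Put
\[E=F/\Lambda^p[\Lambda,\Lambda],\qquad A=\Lambda/\Lambda^p[\Lambda,\Lambda],\qquad d=|E|.\]
Then $E$ is a $p$-group with $E/A=G$. By Lemma~\ref{lem:transfer}, all its elements of order $p$ lie in $A$.

The regular representation of $E$ is induced from that of $A$. So it has coordinates $x_j$, indexed by $j\in G\times\widehat A$, which $E$ permutes up to $p$-th roots of unity through the free action of $G$ on the indices. Every nontrivial element of $A$ is diagonal in these coordinates, and all its eigenspaces have dimension $d/p$.

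Let $I$ be a free $G$-set with $d/p$ elements. Let $(t_{ij})$ be a general matrix with rows indexed by $I$, subject to $t_{gi,gj}=t_{ij}$ for $g\in G$. We claim that all its minors are nonzero, by an argument recalled from \cite{Arsovski}. Treat the independent entries as variables. Each variable occurs at most once in every row and in every column. Suppose a variable $t$ occurs $c\geq1$ times in a square submatrix. The coefficient of $t^c$ in the determinant is, up to sign, a smaller minor, and this is nonzero by induction.

Define $Y\subset\PP^{d-1}$ by the equations $\sum_jt_{ij}x_j^p=0$ for $i\in I$. They are permuted by $E$. By the claim, every point of $Y$ has more than $d/p$ nonzero coordinates. It follows that the Jacobian matrix $(p\,t_{ij}x_j^{p-1})$ has maximal rank along $Y$, and that $Y$ misses the eigenspaces of the nontrivial elements of $A$. So $Y$ is a smooth complete intersection with trivial canonical bundle, of odd dimension $d-d/p-1\geq7$, and $E$ acts freely on it. The manifold $Y/E$ has fundamental group $E$, and $G$ acts freely on $Y/A$.

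For $p=3$ the dimension is congruent to $1$ modulo $4$. So the derived length of the groups in Theorem~\ref{thm:B} has no bound independent of $n$.
\end{exmp}

\begin{exmp}[The group $\Z/3\rtimes\Z/4$]
For $k=1$ the following manifold is the threefold of \cite{BCD}. Let $\zeta=e^{\pi i/3}$. The group $G=\langle a,b\rangle\cong\Z/3\rtimes\Z/4$ acts on $\Z[\zeta]^2$ by
\[a(u,v)=(\zeta u,\zeta^{-1}v),\qquad b(u,v)=(v,-u),\]
and diagonally on $M=(\Z[\zeta]^2)^k$. No nontrivial element fixes a nonzero vector.

Let $\Delta\subset M_{\mathbb R}$ be the product of $2k$ copies of the hexagon $\conv(\zeta^j)$. Its toric variety $P$ is a product of $2k$ del Pezzo surfaces of degree six, and the monomials $x^s$ with $s\in\Delta\cap M$ form a basis of $H^0(P,-K_P)$. As in Lemma~\ref{lem:pencil}(1), the fixed points of the nontrivial elements of $G$ form a finite subset of the torus. Consider the linear system spanned by the sections $\sum_{g\in G}x^{gs}$. It contains the toric boundary, which corresponds to $s=0$. So its general member $Y$ avoids the fixed points.

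We claim that this system has no base point in the orbit of a face $\Theta=\prod\Theta_i$ of codimension at least two. It suffices to find $s\in\Theta\cap M$ with $gs\notin\Theta$ for all $g\neq1$, for then $\sum_gx^{gs}$ has no zero on that orbit. Take $s_i=0$ when $\Theta_i$ is the whole hexagon, and take a vertex of $\Theta_i$ otherwise.

Let $g\notin\langle a\rangle$, and consider a pair of coordinates $(u,v)$ of $s$ in which at least one $\Theta_i$ is a proper face. If exactly one is proper, then $g$ moves a zero into that position, so $gs\notin\Theta$. If both are proper, then $g$ changes the product $uv$ into $-uv$. Products of vertices of two given proper faces lie among three consecutive powers of $\zeta$, so again $gs\notin\Theta$.

Now let $1\neq g\in\langle a\rangle$. If some $\Theta_i$ is a vertex, then $gs\notin\Theta$. Otherwise two of the $\Theta_i$ are edges. In the first choose the endpoint that $a$ moves off the edge, and in the second the endpoint that $a^{-1}$ moves off. The elements $a^{\pm2}$ and $a^3$ move every endpoint off its edge. This proves the claim.

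The base locus is thus contained in the smooth locus of the toric boundary. The boundary is a member of the system, so the general member is smooth along the base locus, and it is smooth elsewhere by Bertini's theorem. By the Lefschetz theorem, $Y$ is a simply connected Calabi--Yau manifold of dimension $4k-1$. The group $G$ acts freely on it.
\end{exmp}

\begin{rem}
Two questions remain open. We do not know a Calabi--Yau \emph{manifold} with non-solvable fundamental group; by Corollary~\ref{cor:B} its dimension would be congruent to $3$ modulo $4$. Nor do we know whether every finite group with a normal Sylow $2$-subgroup occurs in some dimension congruent to $1$ modulo $4$.
\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[Agu21]{Aguilar}
R.~Aguilar Aguilar, \emph{The fundamental group of quotients of products of some topological spaces by a finite group --- A generalization of a theorem of Bauer--Catanese--Grunewald--Pignatelli}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~15.

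\bibitem[Arm68]{Armstrong}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Ars11]{Arsovski}
B.~Arsovski, \emph{A proof of Snevily's conjecture}, Israel J. Math. \textbf{182} (2011), 505--508.

\bibitem[ACG16]{ACG}
M.~Artebani, P.~Comparin and R.~Guilbot, \emph{Families of Calabi--Yau hypersurfaces in $\mathbb Q$-Fano toric varieties}, J. Math. Pures Appl. \textbf{106} (2016), 319--341.

\bibitem[AR76]{AR}
M.~F. Atiyah and E.~Rees, \emph{Vector bundles on projective $3$-space}, Invent. Math. \textbf{35} (1976), 131--153.

\bibitem[AK57]{AK}
L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. \textbf{65} (1957), 411--415.

\bibitem[Bat94]{Batyrev}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

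\bibitem[BCGP12]{BCGP}
I.~Bauer, F.~Catanese, F.~Grunewald and R.~Pignatelli, \emph{Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. \textbf{134} (2012), 993--1049.

\bibitem[Bea83]{Beauville83}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Bea99]{Beauville99}
A.~Beauville, \emph{A Calabi--Yau threefold with non-abelian fundamental group}, in: New trends in algebraic geometry (Warwick, 1996), Cambridge Univ. Press, 1999, 13--17.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BH06]{BH}
L.~Borisov and Z.~Hua, \emph{On Calabi--Yau threefolds with large nonabelian fundamental groups}, arXiv:math/0609728.

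\bibitem[Bra10]{Braun}
V.~Braun, \emph{On free quotients of complete intersection Calabi--Yau manifolds}, arXiv:1003.3235.

\bibitem[Bra11]{Braun24}
V.~Braun, \emph{The 24-cell and Calabi--Yau threefolds with Hodge numbers $(1,1)$}, arXiv:1102.4880.

\bibitem[BCD10]{BCD}
V.~Braun, P.~Candelas and R.~Davies, \emph{A three-generation Calabi--Yau manifold with small Hodge numbers}, Fortschr. Phys. \textbf{58} (2010), 467--502.

\bibitem[CL00]{CL}
D.~Cooper and D.~D. Long, \emph{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. \textbf{101} (2000), 143--148.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Dav13]{Davies}
R.~Davies, \emph{Classification and properties of hyperconifold singularities and transitions}, arXiv:1309.6778.

\bibitem[Dav83]{Davis}
J.~F. Davis, \emph{The surgery semicharacteristic}, Proc. London Math. Soc. \textbf{47} (1983), 411--428.

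\bibitem[FT63]{FT}
W.~Feit and J.~G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GKP16]{GKP}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016), 67--113.

\bibitem[HP19]{HP}
A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019), 395--419.

\bibitem[Isa08]{Isaacs}
I.~M. Isaacs, \emph{Finite group theory}, Grad. Stud. Math. 92, Amer. Math. Soc., 2008.

\bibitem[Kem92]{Kempf}
G.~R. Kempf, \emph{Deformations of semi-Euler characteristics}, arXiv:alg-geom/9202013.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

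\bibitem[Lee73]{Lee}
R.~Lee, \emph{Semicharacteristic classes}, Topology \textbf{12} (1973), 183--199.

\bibitem[Mil57]{Milnor}
J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem[Mum71]{Mumford}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971), 181--192.

\bibitem[Sco91]{Scoppola}
C.~M. Scoppola, \emph{Groups of prime power order as Frobenius--Wielandt complements}, Trans. Amer. Math. Soc. \textbf{325} (1991), 855--874.

\bibitem[Ser58]{Serre}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Tak03]{Takayama}
S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003), 825--836.

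\bibitem[Wit00]{Witten}
E.~Witten, \emph{Duality relations among topological effects in string theory}, J. High Energy Phys. (2000), no.~5, 031.

\end{thebibliography}
\end{document}
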